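# Repulsion of charges by neutral convex conductors and a characterization of balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin and Johnson found that a neutral hemispherical shell can repel a point charge separated from it by a plane, and asked whether a convex conductor can do so. We answer this question in $\mathbb R^n$ for Riesz kernels of all orders. Every conductor with a non-scalar polarizability matrix repels suitably placed charges, so the repelling convex bodies contain an open dense set. Near the ball this condition is also necessary. The force exerted by a convex conductor can be arbitrarily close in direction to the normal of the separating plane, but it never points along that normal. In particular, convex conductors always attract in the axially symmetric setting. For the Newtonian kernel we also prove that balls are the only charged convex conductors which attract every neutral convex conductor, and we give two coaxial cylinders which repel.

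*Mathematics Subject Classification:* Primary 31B15; Secondary 52A20, 78A30.

*Key words:* neutral conductor, signed measures, Riesz energy, polarizability, electrostatic repulsion.

## 1. Introduction

An integer $n\geqslant2$ and an order $\alpha\in(0,n)$ are fixed, and $p:=n-\alpha$. Charges interact through the *Riesz kernel* $\kappa_x(y):=|x-y|^{-p}$. Classical electrostatics is the case $n=3$, $\alpha=2$. By a *conductor* we mean a compact set $K\subset\mathbb R^n$ with nonempty interior. A unit charge at $x\notin K$ induces on $K$ a distribution of total charge zero, which acts on it with a force $F_K(x)$.

Levin and Johnson [8] asked whether this force is always attractive, in the following sense: if a plane separates $x$ from $K$, must the normal component of $F_K(x)$ point towards the plane? They showed that it need not, the counterexample being a thin hemispherical shell with the charge on its axis. In their concluding section they asked whether all repelling shapes resemble the hemisphere and, more specifically, whether a *convex* conductor can repel.

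Further repelling surfaces were constructed by Dukes and Shotwell [3], who wrote the force as a bilinear form in a monopole and a dipole potential. Savin and Koksharov [10] computed axially symmetric examples and stressed the role of an open cavity in the conductor. McKee [9] studied analogues for ideal fluids. To our knowledge, the convex case has remained open.

We settle it, both as stated and under the additional assumption of axial symmetry. The two answers are opposite.

As stated, the answer is affirmative, and no cavity is needed. By Theorem 7.1, a conductor repels whenever its polarizability matrix is not scalar. Every conductor acquires this property after an arbitrarily small linear deformation (Corollary 7.2). For convex bodies close to a ball the condition is necessary as well (Theorem 7.3).

Under axial symmetry the answer is negative. Theorem 6.1 shows that if $K$ is star-shaped with respect to $y$, then $(x-y)\cdot F_K(x)<0$ for all $x\notin K$. Hence the force of a convex conductor never vanishes and never points along the normal of a separating plane, away from the conductor. By Corollary 7.2, the angle with that normal can nevertheless be arbitrarily small.

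We then replace the point charge by a charged convex conductor $A$, taking $\alpha=2$. (For two spheres see Lekner [7].) Theorem 8.1 states that $A$ attracts every neutral convex conductor if and only if $A$ is a ball. Example 10.1 shows that for other $A$ even axial symmetry does not prevent repulsion.

**Remark 1.1.** The tools are classical. Polarizability and its monotonicity under inclusion go back to Schiffer and Szegő [11]. Comparison with a dilate is the usual way of proving that level sets of potentials are star-shaped; see [5]. Lemma 8.2 is a form of the well known small-inclusion asymptotics [1]. It is also familiar that the far force of an anisotropically polarizable body is not central. All these facts are proved below in the form in which they are used.

## 2. Preliminaries

For a compact set $K$ let $\mathcal E(K)$ consist of the signed measures $\mu$ carried by $K$ with $\iint|x-y|^{-p}\,d|\mu|\,d|\mu|<\infty$, and let $\mathcal E_0(K)$ consist of those with $\mu(K)=0$. The mutual energy $\langle\mu,\nu\rangle:=\iint|x-y|^{-p}\,d\mu\,d\nu$ is an inner product, and
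$$\|\mu\|^2=c_{n,\alpha}\int|\xi|^{-\alpha}|\hat\mu(\xi)|^2\,d\xi;\tag{2.1}$$
see [2] and [6, Chapter VI]. By Parseval's identity and the Cauchy–Schwarz inequality,
$$\Bigl(\int\varphi\,d\mu\Bigr)^2\leqslant C\|\mu\|^2\int|\xi|^{\alpha}|\hat\varphi(\xi)|^2\,d\xi\qquad(\varphi\in C_c^\infty(\mathbb R^n)).\tag{2.2}$$
If $V\supset K$ is open and $\eta\in C_c^\infty(V)$ equals $1$ on $K$, it follows that
$$\Bigl|\int f\,d\mu\Bigr|\leqslant C_\eta\|\eta f\|_{C^n}\|\mu\|\qquad(f\in C^\infty(V),\ \mu\in\mathcal E(K)).\tag{2.3}$$

Let $\mathcal N(K)$ be the Hilbert space completion of $\mathcal E_0(K)$. Its elements have finite energy in the sense of Deny [2]. We pass to the completion because minimizers of signed energy problems need not have finite standard energy; see Fuglede and Zorii [4].

We write $B(r)$ for the closed ball of radius $r$ centred at $0$, and $S$ for the unit sphere.

## 3. Induced charge and polarizability

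Let $K$ be compact and let $f$ be smooth near $K$. By (2.3) there is a unique $T_f\in\mathcal N(K)$ with $\langle T_f,\nu\rangle=\int f\,d\nu$ for all $\nu\in\mathcal E_0(K)$. Put $D_K(f,g):=\langle T_f,T_g\rangle$ and $D_K(f):=D_K(f,f)$. Then
$$D_K(f)=\sup_{\nu\in\mathcal E_0(K)}\Bigl\{2\int f\,d\nu-\|\nu\|^2\Bigr\}=\sup_{0\ne\nu\in\mathcal E_0(K)}\frac{\bigl(\int f\,d\nu\bigr)^2}{\|\nu\|^2}.\tag{3.1}$$

**Lemma 3.1.** *The form $D_K$ is positive semidefinite and continuous on $C^\infty(V)$ for every open $V\supset K$. Moreover:*

(a) *$D_K(f)\leqslant D_L(f)$ if $K\subset L$;*

(b) *$D_K(f+c)=D_K(f)$ for constant $c$, and $D_K(f)>0$ if $f$ is nonconstant on some ball contained in $K$;*

(c) *$D_{\sigma K}(f)=\lambda^pD_K(f\circ\sigma)$ for every similarity $\sigma$ of ratio $\lambda$.*

*Proof.* Continuity follows from (2.3), and (a) from (3.1). Constants are annihilated by $\mathcal E_0(K)$. If $f$ is nonconstant on a ball in $K$, some neutral measure $\nu$ with bounded density has $\int f\,d\nu\ne0$, which gives (b). Taking images of measures under $\sigma$ multiplies energies by $\lambda^{-p}$, which gives (c). ∎

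In particular, $D_K$ may be differentiated with respect to any parameters on which its arguments depend smoothly.

Let $K$ be a conductor and $x\notin K$. The *induced charge* is the minimizer of $\frac12\|\nu\|^2+\int\kappa_x\,d\nu$ over $\mathcal N(K)$, namely $-T_{\kappa_x}$. The minimum equals $-\frac12\Phi_K(x)$, where
$$\Phi_K(x):=D_K(\kappa_x)>0.$$
The induced charge has potential $-D_K(\kappa_x,\kappa_{x'})$ at $x'\notin K$. Its field at $x$ is therefore
$$F_K(x)=D_K(\kappa_x,\nabla_x\kappa_x)=\tfrac12\nabla\Phi_K(x).\tag{3.2}$$

The *polarizability* of $K$ is the symmetric matrix $P_K$ defined by $e\cdot P_Ke:=D_K(\ell_e)$, where $\ell_e(y):=e\cdot y$. By Lemma 3.1 it is positive definite and increases with $K$, and
$$P_{z+\lambda OK}=\lambda^{p+2}OP_KO^{T}\qquad(z\in\mathbb R^n,\ \lambda>0,\ O\text{ orthogonal}).\tag{3.3}$$

## 4. Auxiliary results

Write $y=(y_1,y')$, $M_\varepsilon y:=(y_1,\varepsilon y')$, and $E_\varepsilon:=M_\varepsilon B(1)$. For $\varepsilon<1$ the body $E_\varepsilon$ is a prolate spheroid. By (3.3) and symmetry, $P_{E_\varepsilon}=\operatorname{diag}(a_\varepsilon,b_\varepsilon,\dots,b_\varepsilon)$.

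**Lemma 4.1.** *For $\varepsilon\leqslant\frac12$ we have $a_\varepsilon\geqslant c\,\varepsilon^p$ and $b_\varepsilon\leqslant C\varepsilon^{p+1}$. Hence $b_\varepsilon/a_\varepsilon\to0$ as $\varepsilon\to0$.*

*Proof.* The balls of radius $\varepsilon/2$ centred at $\pm e_1/2$ lie in $E_\varepsilon$. Let $\sigma_\pm$ be the normalized Lebesgue measures on them, and put $\nu:=\sigma_+-\sigma_-$. Then $\int y_1\,d\nu=1$ and $\|\nu\|^2\leqslant\|\sigma_+\|^2+\|\sigma_-\|^2=C\varepsilon^{-p}$. Now (3.1) gives the first bound.

Choose $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$, and $\zeta\in C_c^\infty(\mathbb R^{n-1})$ equal to the last coordinate on the unit ball. The function $\varphi(y):=\varepsilon\eta(y_1)\zeta(y'/\varepsilon)$ equals $y_n$ on $E_\varepsilon$, and
$$\int|\xi|^\alpha|\hat\varphi|^2\,d\xi=\varepsilon^{n+1}\iint\bigl(\xi_1^2+\varepsilon^{-2}|w|^2\bigr)^{\alpha/2}|\hat\eta(\xi_1)\hat\zeta(w)|^2\,d\xi_1\,dw\leqslant C\varepsilon^{p+1}.$$
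The second bound follows from (2.2) and (3.1). ∎

**Lemma 4.2.** *For any conductor $K$, the set of $\varepsilon>0$ for which $P_{M_\varepsilon K}$ is scalar has no limit point in $(0,\infty)$.*

*Proof.* Taking images under $M_\varepsilon$ maps $\mathcal E_0(K)$ onto $\mathcal E_0(M_\varepsilon K)$. By (2.1), the image of $\nu$ has energy
$$c_{n,\alpha}\int w_\varepsilon(\xi/|\xi|)\,|\xi|^{-\alpha}|\hat\nu|^2\,d\xi,\qquad w_\varepsilon(\theta):=\varepsilon^{1-n}\bigl(\theta_1^2+\varepsilon^{-2}|\theta'|^2\bigr)^{-\alpha/2}.$$
The weight $w_\varepsilon$ is strictly positive, and $\varepsilon\mapsto w_\varepsilon$ is real analytic with values in $C(S)$. This energy therefore equals $\langle G_\varepsilon\nu,\nu\rangle$, where $G_\varepsilon$ is a real analytic family of bounded, positive, invertible operators on $\mathcal N(K)$. By (3.1),
$$e\cdot P_{M_\varepsilon K}\,e=\langle G_\varepsilon^{-1}T,T\rangle,\qquad T:=T_{\ell_{M_\varepsilon e}}\in\mathcal N(K).$$
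Thus $d(\varepsilon):=e_1\cdot P_{M_\varepsilon K}e_1-e_n\cdot P_{M_\varepsilon K}e_n$ is real analytic on $(0,\infty)$.

After a translation, $B(r)\subset K\subset B(R)$ for some $r,R>0$, so that $rE_\varepsilon\subset M_\varepsilon K\subset RE_\varepsilon$. Hence $d(\varepsilon)\geqslant r^{p+2}a_\varepsilon-R^{p+2}b_\varepsilon$, which is positive for small $\varepsilon$ by Lemma 4.1. The zeros of $d$ are therefore isolated. ∎

To describe the force far from $K$, write $x=\theta/t$ with $\theta\in S$ and $t>0$, and put
$$g(t,\theta,y):=\frac{|\theta-ty|^{-p}-1}{t},\qquad\Psi_K(t,\theta):=D_K\bigl(g(t,\theta,\cdot)\bigr).$$
The function $g$ is smooth wherever $|t||y|<1$, and $g(0,\theta,y)=p\,\theta\cdot y$. Let $\nabla_S$ denote the gradient on $S$.

**Lemma 4.3.** *If $K\subset B(R)$, then $\Psi_K$ is smooth on $(-1/R,1/R)\times S$, and $\Psi_K(0,\theta)=p^2\,\theta\cdot P_K\theta$. For $0<t<1/R$ we have $\Phi_K(\theta/t)=t^{2p+2}\Psi_K(t,\theta)$ and*
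$$2F_K(\theta/t)=t^{2p+3}\Bigl[\nabla_S\Psi_K-\bigl((2p+2)\Psi_K+t\,\partial_t\Psi_K\bigr)\theta\Bigr].\tag{4.1}$$

*Proof.* We have $\kappa_x=t^p+t^{p+1}g(t,\theta,\cdot)$. Apply Lemma 3.1(b), and write (3.2) in polar coordinates. ∎

## 5. Statements of the problems

### 5.1. A point charge

**Definition 5.1.** A pair $(x,e)\in\mathbb R^n\times S$ is *separated* from a conductor $K$ if $e\cdot(x-y)>0$ for all $y\in K$. Such a pair is *repulsive* if $e\cdot F_K(x)>0$. The repulsion is *head-on* if $F_K(x)$ is a positive multiple of $e$. A conductor is *repelling* if it admits a repulsive pair.

Here $e$ is the normal of a separating plane, directed towards the charge, so this is the notion of repulsion used in [8] and [3]. Suppose that $K$ is invariant under the orthogonal maps fixing the line $x+\mathbb Re$ pointwise. Then $F_K(x)$ is parallel to $e$, and any repulsion is head-on. We call this the *axially symmetric* case. The hemisphere of [8] is of this kind.

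**Problem 5.2** (see [8, Section VI]). *Can a convex conductor be repelling? Can it be so in the axially symmetric case?*

### 5.2. A charged conductor

*Whenever two conductors are considered, we assume that $n\geqslant3$ and $\alpha=2$.*

Let $A$ and $B$ be disjoint conductors with total charges $1$ and $0$. Their electrostatic energy is
$$W(A,B):=\inf\bigl\{\tfrac12\|\mu+\nu\|^2:\ \mu\in\mathcal E(A),\ \mu(A)=1,\ \nu\in\mathcal E_0(B)\bigr\}.$$
If both are convex, the set $B-A$ has a unique element of least length. Let $u=u(A,B)$ be its direction. We say that $A$ *attracts* $B$ if
$$W(A,B+tu)>W(A,B)\quad\text{for all }t>0,$$
that is, if it takes work to pull $B$ straight away from $A$.

**Problem 5.3.** *Which convex conductors $A$ attract all neutral convex conductors?*

Let $\gamma$ be the equilibrium probability measure of $A$, let $U$ be its potential, and put $V_A:=\|\gamma\|^2$. Since $U=V_A$ quasi-everywhere on $A$ [6, Chapter II], the measure $\gamma$ is orthogonal to $\mathcal E_0(A)$. Writing $\mu=\gamma+\nu_1$ and changing the signs of $\nu_1$ and $\nu$, we obtain
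$$2W(A,B)=V_A-\Phi(A,B),\tag{5.1}$$
where
$$\Phi(A,B):=\sup\Bigl\{2\int U\,d\nu-\|\nu_1+\nu\|^2:\ \nu_1\in\mathcal E_0(A),\ \nu\in\mathcal E_0(B)\Bigr\}.\tag{5.2}$$
Taking $\nu_1=0$ gives $D_B(U)\leqslant\Phi(A,B)$, while $W\geqslant0$ gives $\Phi(A,B)\leqslant V_A$.

## 6. On the attraction by star-shaped conductors

**Theorem 6.1.** *If a conductor $K$ is star-shaped with respect to $y$, then*
$$(x-y)\cdot F_K(x)\leqslant-\tfrac p2\,\Phi_K(x)<0\quad\text{for all }x\notin K.\tag{6.1}$$

*Proof.* We may take $y=0$. For $\lambda\geqslant1$ we have $K\subset\lambda K$ and $\lambda x\notin\lambda K$. By Lemma 3.1(a), (c),
$$\Phi_K(\lambda x)\leqslant D_{\lambda K}(\kappa_{\lambda x})=\lambda^pD_K(\lambda^{-p}\kappa_x)=\lambda^{-p}\Phi_K(x).$$
Equality holds at $\lambda=1$. Differentiating there gives $x\cdot\nabla\Phi_K(x)\leqslant-p\,\Phi_K(x)$, which is (6.1) by (3.2). ∎

**Corollary 6.2.** *The force of a star-shaped conductor vanishes nowhere, and such a conductor never repels head-on. In the axially symmetric case, $e\cdot F_K(x)<0$ for every separated pair $(x,e)$. If $K$ is convex, then (6.1) holds for every $y\in K$.*

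*Proof.* The first and last assertions are immediate. If $(x,e)$ is separated and $F_K(x)=se$, then $s\,e\cdot(x-y)<0$ by (6.1), and hence $s<0$. ∎

Taking for $y$ the point of $K$ nearest to $x$, we see that the force of a convex conductor always tends to reduce the distance to the charge. The second question of Problem 5.2 thus has a negative answer.

## 7. On the repulsion by convex conductors

**Theorem 7.1.** *Let $K$ be a conductor whose polarizability has two distinct eigenvalues $a>b$, and put*
$$\omega:=\arctan\frac{2(p+1)\sqrt{ab}}{a-b}\in(0,\pi/2).$$
*For every $\omega'\in(\omega,\pi/2)$ there is a pair $(x,e)$, separated from $K$, such that the angle between $F_K(x)$ and $e$ is less than $\omega'$. In particular, $K$ is repelling.*

*Proof.* Let $v_a,v_b$ be corresponding unit eigenvectors. Define
$$\theta:=\frac{\sqrt b\,v_a+\sqrt a\,v_b}{\sqrt{a+b}},\qquad m:=\theta\cdot P_K\theta,\qquad\tau:=P_K\theta-m\theta.$$
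Then $\tau\perp\theta$, $m=2ab/(a+b)$ and $|P_K\theta|^2=ab$. Hence $|\tau|=(a-b)\sqrt{ab}/(a+b)$. By Lemma 4.3,
$$\lim_{t\to0}t^{-2p-3}F_K(\theta/t)=p^2\bigl(\tau-(p+1)m\theta\bigr)=:v.$$
The vector $v$ makes the angle $\omega$ with $\tau$. Fix $\delta\in(0,\omega'-\omega)$, and put $e:=\cos\delta\cdot\tau/|\tau|+\sin\delta\cdot\theta$. The angle between $v$ and $e$ is $\omega+\delta<\omega'$. So, for small $t$, the angle between $F_K(\theta/t)$ and $e$ is also less than $\omega'$.

Finally, $e\cdot(\theta/t-y)=t^{-1}\sin\delta-e\cdot y$ is positive for all $y\in K$ when $t$ is small. Thus $(\theta/t,e)$ is separated from $K$. ∎

**Corollary 7.2.**

(a) *For every conductor $K$, the conductor $M_\varepsilon K$ is repelling for all $\varepsilon$ outside a discrete subset of $(0,\infty)$.*

(b) *The repelling convex conductors contain a set which is open and dense among all convex conductors in the Hausdorff metric.*

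(c) *For every $\omega'>0$ there are a prolate spheroid $K$ and a repulsive pair $(x,e)$ such that the angle between $F_K(x)$ and $e$ is less than $\omega'$.*

*Proof.* Assertion (a) follows from Theorem 7.1 and Lemma 4.2, and (c) from Theorem 7.1 and Lemma 4.1.

For (b), consider the convex conductors with non-scalar polarizability. They are dense by Lemma 4.2. Suppose that $0$ is an interior point of a convex conductor $K$, and let $\delta\in(0,1)$. Every convex $L$ close enough to $K$ satisfies $(1-\delta)K\subset L\subset(1+\delta)K$. By monotonicity and (3.3),
$$(1-\delta)^{p+2}P_K\leqslant P_L\leqslant(1+\delta)^{p+2}P_K.$$
Hence $P_K$ depends continuously on $K$, and the set in question is open. ∎

This answers the first question of Problem 5.2 affirmatively. By Corollary 6.2, the angle in (c) cannot be zero for any convex conductor. Near the ball, Theorem 7.1 admits a converse.

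**Theorem 7.3.** *There is $\varepsilon_0=\varepsilon_0(n,\alpha)>0$ such that a convex conductor $K$ with $B(1)\subset K\subset B(1+\varepsilon_0)$ is repelling if and only if $P_K$ is not scalar.*

*Proof.* In view of Theorem 7.1, assume that $P_K$ is scalar and that $B(1)\subset K\subset B(1+\varepsilon)$ with $\varepsilon\leqslant1/10$. Fix $x\notin K$, and write $F:=F_K(x)$. We claim that if $\varepsilon$ is small enough, independently of $K$ and $x$, then
$$x+sF\in B(1)\quad\text{for some }s>0.\tag{7.1}$$
This suffices. Indeed, if $(x,e)$ is separated and $y:=x+sF\in K$, then $s\,e\cdot F=-e\cdot(x-y)<0$.

By Theorem 6.1, $x\cdot F<0$. The point of the line $x+\mathbb RF$ nearest to $0$ therefore has $s>0$. Let $\varrho$ be its distance from $0$. We must show that $\varrho\leqslant1$.

Suppose first that $|x|\leqslant\sqrt2$. Applying (6.1) with $y=-F/|F|\in K$ gives $x\cdot F<-|F|$. Hence
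$$\varrho^2=|x|^2-\frac{(x\cdot F)^2}{|F|^2}<|x|^2-1\leqslant1.$$

Suppose next that $x=\theta/t$ with $0<t\leqslant1/\sqrt2$. Let $\mathcal G$ consist of the functions $g$, $\partial_tg$, $\partial_\tau g$ and $\partial_t\partial_\tau g$ of the variable $y$. Here $(t,\theta)$ ranges over $[0,1/\sqrt2]\times S$, and $\partial_\tau$ is differentiation in $\theta$ along any unit tangent vector $\tau$. This family is bounded in $C^\infty(\{|y|<1.3\})$. By Lemma 3.1(c) and the continuity of $D_{B(1)}$,
$$\delta(\varepsilon):=\sup_{f\in\mathcal G}\bigl(D_{B(1+\varepsilon)}(f)-D_{B(1)}(f)\bigr)\to0\quad\text{as }\varepsilon\to0.$$
By Lemma 3.1(a), the form $D_K-D_{B(1)}$ is positive semidefinite and dominated by $D_{B(1+\varepsilon)}-D_{B(1)}$. The Cauchy–Schwarz inequality gives
$$|D_K(f_1,f_2)-D_{B(1)}(f_1,f_2)|\leqslant\delta(\varepsilon)\qquad(f_1,f_2\in\mathcal G).$$
Now
$$\partial_t\partial_\tau\Psi_K=2D_K(\partial_t\partial_\tau g,g)+2D_K(\partial_tg,\partial_\tau g).$$
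The same expression for $B(1)$ vanishes, since $\Psi_{B(1)}$ does not depend on $\theta$. Thus $|\partial_t\nabla_S\Psi_K|\leqslant4\delta(\varepsilon)$. As $P_K$ is scalar, $\nabla_S\Psi_K(0,\cdot)=0$, and therefore
$$|\nabla_S\Psi_K(t,\theta)|\leqslant4\delta(\varepsilon)\,t.\tag{7.2}$$

On the other hand, (4.1) and (6.1) with $y=0$ yield
$$(2p+2)\Psi_K+t\,\partial_t\Psi_K\geqslant p\,\Psi_K\geqslant p\,\Psi_{B(1)}\geqslant c_0>0.\tag{7.3}$$
Here $c_0$ exists because $\Psi_{B(1)}$ is continuous and, by Lemma 3.1(b), positive on $[0,1/\sqrt2]\times S$.

The distance $\varrho$ is at most $|x|$ times the ratio of the lengths of the tangential and radial components of $F$. By (4.1), (7.2) and (7.3), $\varrho\leqslant4\delta(\varepsilon)/c_0$. This is at most $1$ for small $\varepsilon$, which proves (7.1). ∎

By (3.3), a body invariant under the symmetry group of a cube has scalar polarizability. So there are convex conductors other than balls, including polytopes, which never repel a point charge.

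## 8. Description of the charged conductors that attract all neutral convex bodies

Recall that now $n\geqslant3$ and $\alpha=2$, so that $p=n-2$.

**Theorem 8.1.** *For a convex conductor $A$ the following assertions are equivalent:*

(i) *$A$ is a ball.*

(ii) *$A$ attracts every neutral convex conductor disjoint from it.*

(iii) *$W(A,B+tu)\geqslant W(A,B)$ for every prolate spheroid $B$ disjoint from $A$ and every $t>0$, where $u=u(A,B)$.*

*Proof.* Assume (i), and let $x$ be the centre of $A$. Let $B$ be a convex conductor disjoint from $A$, and place the origin at the point of $B$ nearest to $x$. Then $u=-x/|x|$. Put $\lambda:=1+t/|x|$ and $A':=A-tu$.

The balls $A'$ and $\lambda A$ have the same centre $\lambda x$, and $A'\subset\lambda A$. Also $B\subset\lambda B$, and $\lambda B$ is disjoint from $\lambda A$. By Newton's theorem, the equilibrium probability measures of $A'$ and $\lambda A$ both have potential $\kappa_{\lambda x}$ on $\lambda B$. Hence (5.2) and scaling give
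$$\Phi(A',B)\leqslant\Phi(\lambda A,\lambda B)=\lambda^{-p}\Phi(A,B)<\Phi(A,B).$$
The last inequality holds because $0<D_B(\kappa_x)\leqslant\Phi(A,B)<\infty$. Since $V_{A'}=V_A$ and $W(A,B+tu)=W(A',B)$, assertion (ii) follows from (5.1).

Clearly (ii) implies (iii). For the remaining implication we need the following lemma.

**Lemma 8.2.** *Let $E$ be a conductor, and let $z_\varepsilon\to z\notin A$ as $\varepsilon\to0$. Then*
$$\lim_{\varepsilon\to0}\varepsilon^{-n}\Phi(A,z_\varepsilon+\varepsilon E)=\nabla U(z)\cdot P_E\nabla U(z).$$

*Proof.* Put $B_\varepsilon:=z_\varepsilon+\varepsilon E$. By Lemma 3.1,
$$\varepsilon^{-n}D_{B_\varepsilon}(U)=D_E\Bigl(\frac{U(z_\varepsilon+\varepsilon\,\cdot)-U(z_\varepsilon)}{\varepsilon}\Bigr)\to\nabla U(z)\cdot P_E\nabla U(z).\tag{8.1}$$

Let $\nu_1\in\mathcal E_0(A)$ have potential $f$. Apply (2.3) to the $x$-derivatives of $\kappa_x$. This shows that, on a fixed neighbourhood of $z$, each derivative of $f$ is bounded by a constant times $\|\nu_1\|$. Therefore, for small $\varepsilon$,
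$$D_{B_\varepsilon}(f)=\varepsilon^pD_E\bigl(f(z_\varepsilon+\varepsilon\,\cdot)\bigr)\leqslant C\varepsilon^p\|\nu_1\|^2.$$
By (3.1), $\langle\nu_1,\nu\rangle^2\leqslant C\varepsilon^p\|\nu_1\|^2\|\nu\|^2$ for all $\nu\in\mathcal E_0(B_\varepsilon)$. Consequently $\|\nu_1+\nu\|^2\geqslant(1-C\varepsilon^p)\|\nu\|^2$, and (5.2) gives
$$D_{B_\varepsilon}(U)\leqslant\Phi(A,B_\varepsilon)\leqslant(1-C\varepsilon^p)^{-1}D_{B_\varepsilon}(U).$$
Together with (8.1), this proves the lemma. ∎

Assume now (iii). Fix $z\notin A$ and $t>0$. Let $u_0$ be the unit vector pointing to $z$ from the nearest point of $A$. Let $E$ be a prolate spheroid, and apply (iii) to $B_\varepsilon:=z+\varepsilon E$. By (5.1),
$$\Phi\bigl(A,B_\varepsilon+t\,u(A,B_\varepsilon)\bigr)\leqslant\Phi(A,B_\varepsilon).$$
Since $u(A,B_\varepsilon)\to u_0$, Lemma 8.2 yields
$$\nabla U(z+tu_0)\cdot P_E\nabla U(z+tu_0)\leqslant\nabla U(z)\cdot P_E\nabla U(z).$$

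Given $e\in S$, take for $E$ a rotated copy of $E_\eta$ with axis $e$. Divide by $a_\eta$ and let $\eta\to0$. By Lemma 4.1,
$$|e\cdot\nabla U(z+tu_0)|\leqslant|e\cdot\nabla U(z)|\qquad(e\in S,\ t>0).\tag{8.2}$$
As $t\to\infty$ we have $t^{p+1}\nabla U(z+tu_0)\to-p\,u_0$. So (8.2) shows that every vector orthogonal to $\nabla U(z)$ is orthogonal to $u_0$. In other words, $\nabla U(z)$ is a nonzero multiple of $u_0$.

The function $\operatorname{dist}(\cdot,A)$ is of class $C^1$ off $A$, and its gradient at $z$ is $u_0$. It follows that $U$ is constant on each of the connected $C^1$ hypersurfaces $\Sigma_r:=\{\operatorname{dist}(\cdot,A)=r\}$, $r>0$.

Move the origin to the barycentre of $\gamma$. Then $U(x)=|x|^{-p}\bigl(1+O(|x|^{-2})\bigr)$ at infinity. Let $h$ be the support function of $A$. For $\theta\in S$ choose $y_\theta\in A$ with $y_\theta\cdot\theta=h(\theta)$. Then $y_\theta+r\theta\in\Sigma_r$, and $|y_\theta+r\theta|=r+h(\theta)+O(1/r)$. Hence
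$$U(y_\theta+r\theta)=r^{-p}\bigl(1-p\,h(\theta)/r+O(r^{-2})\bigr)\quad\text{as }r\to\infty.$$
The left-hand side does not depend on $\theta$. Thus $h$ is constant, and $A$ is a ball. ∎

## 9. Comments

**Remark 9.1.** Let $L$ be a homogeneous differential operator of order $k$ with constant coefficients. The corresponding point multipole at $x$ has interaction energy $-\frac12\Phi^L_K(x)$, where $\Phi_K^L(x):=D_K(L_x\kappa_x)$. If $K$ is star-shaped with respect to $y$, the proof of Theorem 6.1 gives
$$(x-y)\cdot\nabla\Phi^L_K(x)\leqslant-(p+2k)\,\Phi^L_K(x).$$
So a star-shaped conductor cannot repel a point multipole head-on either. The hemispherical shell and the perforated plate, which repel a charge and a dipole head-on in [8], are not star-shaped.

**Remark 9.2.** We do not decide which conductors with scalar polarizability are repelling when they are far from a ball. Also, the implication (i)⇒(ii) of Theorem 8.1 uses Newton's theorem, and we make no claim about it for $\alpha\ne2$.

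## 10. An example of two coaxial cylinders that repel

The following example shows that the axially symmetric part of Corollary 6.2 fails if the point charge is replaced by a charged convex conductor.

**Example 10.1.** Let $n\geqslant3$ and $\alpha=2$, and let $\Delta$ be the closed unit ball of $\mathbb R^{n-1}$. For $\delta\in(0,1)$ put
$$A:=\Delta\times[-1,1],\qquad B_\delta:=\Delta\times[1+\delta,1+2\delta].$$
These are coaxial convex bodies of revolution, and $u(A,B_\delta)=e_n$.

Both lie in $(1+2\delta)A$. The equilibrium measure of this set is orthogonal to $\mathcal E_0((1+2\delta)A)$, so it has least energy among all signed measures of mass $1$ on the set. Hence $2W(A,B_\delta)\geqslant(1+2\delta)^{-p}V_A$, and by (5.1), $\Phi(A,B_\delta)\to0$ as $\delta\to0$.

On the other hand, $B_\delta+(1-\delta)e_n$ contains the disc $\Delta_2:=\Delta\times\{2\}$. Therefore
$$\Phi\bigl(A,B_\delta+(1-\delta)e_n\bigr)\geqslant D_{\Delta_2}(U).$$
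On the hyperplane $\{y_n=2\}$ the function $U$ is real analytic and positive, and it tends to $0$ at infinity. So it is not constant on $\Delta_2$. Measures with bounded surface density on $\Delta_2$ have finite Newtonian energy, and hence $D_{\Delta_2}(U)>0$ by (3.1). This number does not depend on $\delta$.

For all small $\delta$ we conclude from (5.1) that
$$W\bigl(A,B_\delta+(1-\delta)e_n\bigr)<W(A,B_\delta).$$
Thus moving the neutral cylinder away from the charged one along their common axis releases energy.
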